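\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bs}{\backslash}

\title{Rationality of Moduli of Nodal Sextic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

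\begin{abstract}
Singular plane sextics with only nodes form $36$ irreducible families. We prove that the moduli space of each family is rational. Consequently the type IV arithmetic quotients attached to these families by Yu and Zheng are rational, as are their GIT, Looijenga and Baily--Borel compactifications. The rationality of the moduli space of smooth sextics is not decided here. For that space, which is birational to the moduli space of $K3$ surfaces of degree $2$, we construct a nontrivial birational involution.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

Whether moduli spaces of plane curves are rational is an old question of invariant theory, see \cite{Dol87}. For smooth curves the answer is positive in all but finitely many degrees. Degree $6$ is the smallest one left open in \cite{BBK09}. It is also the degree in which plane curves are governed by periods of $K3$ surfaces, through the work of Shah \cite{Sha80} and Looijenga \cite{Loo03}.

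In this paper we consider sextics with nodes. Following Yu and Zheng \cite{YZ18}, a singular type $T$ is an irreducible component $\Sigma_T$ of the space of plane sextics with $n$ nodes and no other singularity. Its moduli space $\F_T=\Sigma_T/\PGL_3$ has dimension $19-n$. Yu and Zheng proved that the period map embeds $\F_T$ as an open subset of an arithmetic quotient $\Gamma_T\bs\DD_T$ of a type IV domain, and that it identifies the GIT compactification with a Looijenga compactification. See \cite{YZZ25} for the extension to simple singularities. It is natural to ask for the birational type of these varieties.

The closest earlier result is due to Ma \cite{Ma15}, who proved that $73$ of the $75$ moduli spaces of $K3$ surfaces with a non-symplectic involution are rational. The case of Coble surfaces is due to Dolgachev and Kond\=o \cite{DK13}. Forgetting the plane model maps $\F_T$ onto an open part of one of these spaces, with finite general fibre. For the types where this map is birational, the rationality of $\F_T$ is contained in Ma's theorem. In general a $K3$ surface with involution has many plane models, and rationality does not ascend to finite covers. For example, for six lines, the case studied by Matsumoto, Sasaki and Yoshida \cite{MSY92}, one has to divide by association. The rationality of this further quotient is a theorem of Dolgachev, see \cite{BV10}. Our main theorem treats the spaces $\F_T$ themselves.

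\begin{thm}[Main Theorem]
\label{theorem: main}
For each of the $36$ singular types $T$ with at least one node, the moduli space $\F_T$ is rational. Equivalently, the field of automorphic functions of $\Gamma_T\bs\DD_T$ is a purely transcendental extension of $\CC$.
\end{thm}

We outline the proof. For $24$ types the curve determines a small configuration of points and lines, and the standard methods of \cite{BK85, Dol87} reduce the problem to Castelnuovo's criterion. For $8$ further types we pass to a Borel subgroup, to the normalizer of a torus, or to $\PGL_2$. Some of these $32$ cases are classical or occur in \cite{Ma15}. The last four need other arguments. Pairs of cubics and nine-nodal sextics lead to a monomial action of the Hessian group, which becomes linear after one variable is adjoined. Six lines and six-nodal sextics lead to the quotient of the Coble fourfold by $S_6$. We show that this quotient is birational to $(\PP^2\times\PP^2)/S_3$, by diagonalizing a pair of Calogero--Moser matrices in two ways. These pairs and their duality are due to Kazhdan, Kostant and Sternberg \cite{KKS78} and Wilson \cite{Wil98}. The question in this last case concerns the square root of a twisted discriminant. The untwisted one is Noether's problem for alternating groups, recently solved by Scavia, Tschinkel and Zhang \cite{STZ26}.

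One type remains, the moduli space $\calM$ of smooth sextics. We have not been able to decide whether it is rational, and we prove only the following much weaker statement.

\begin{thm}
\label{theorem: involution}
The moduli space $\calM$ of smooth plane sextics, and hence the moduli space of $K3$ surfaces of degree $2$, has a birational involution different from the identity.
\end{thm}

\noindent\textbf{Structure of the paper:}
In \S\ref{section: review} we list the singular types and collect the rationality criteria that we use. In \S\ref{section: main} we prove theorem \ref{theorem: main}. The four harder types are treated in \S\ref{subsection: nine} and \S\ref{subsection: six}. Section \ref{section: smooth} contains the proof of theorem \ref{theorem: involution}.

\section{Severi Varieties and Rational Quotients}
\label{section: review}

We work over $\CC$. Let $V$ be a $3$-dimensional vector space, $\PP^2=\PP(V)$, $\check{\PP}^2=\PP(V^*)$ and $G=\PGL(V)$. We write $X\sim Y$ for birational equivalence, $X/H$ for any model of the field $\CC(X)^H$, and $X^{(n)}$ for the $n$-th symmetric power of $X$.

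\subsection{Singular types}
By Harris \cite{Har86}, irreducible plane curves of given degree with a given number of nodes form an irreducible family. So a singular type is determined by the degrees of the components and the number of nodes of each component. We write $d_k$ for an irreducible component of degree $d$ with $k$ nodes, and $d$ for $d_0$. The types with at least one node are
\begin{gather*}
(6_k)_{1\le k\le 10},\quad (1,5_k)_{0\le k\le 6},\quad (2,4_k)_{0\le k\le 3},\quad (1,1,4_k)_{0\le k\le 3},\\
(3,3),\quad (3,3_1),\quad (3_1,3_1),\quad (1,2,3),\quad (1,2,3_1),\quad (1,1,1,3),\quad (1,1,1,3_1),\\
(2,2,2),\quad (1,1,2,2),\quad (1,1,1,1,2),\quad (1,1,1,1,1,1).
\end{gather*}

Suppose $d\le5$, or $d=6$ and $k\le 8$. Then the nodes of a general curve $d_k$ are $k$ general points, and they impose independent conditions \cite{AC81}. So these curves form, birationally, a projective bundle over $(\PP^2)^{(k)}$ with fibres of dimension $d(d+3)/2-3k$.

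\subsection{Rationality criteria}
We use the following standard facts, see \cite{Dol87}.
\begin{enumerate}
\item[(R1)] \emph{Slices.} If $X\dashrightarrow G/H$ is an equivariant rational map with fibre $X_0$ over the base point, then $X/G\sim X_0/H$.
\item[(R2)] \emph{The no-name lemma} \cite{BK85}. If $H$ acts generically freely on $Y$, then an $H$-linearized vector bundle $\mathcal{E}$ of rank $r$ descends to a dense open subset of $Y/H$. Hence $\mathcal{E}/H\sim Y/H\times\PP^r$ and $\PP(\mathcal{E})/H\sim Y/H\times\PP^{r-1}$. In particular, if $U$ is a direct summand of a representation $W$ and $H$ acts generically freely on $\PP(U)$, then $\PP(W)/H\sim\PP(U)/H\times\PP^{\dim W-\dim U}$.
\item[(R3)] If $H$ acts on $W$ by triangular matrices, then $\PP(W)/H$ is rational \cite{Miy71}.
\item[(R4)] For every representation $W$ of $\SL_2$, the quotient $\PP(W)/\SL_2$ is rational \cite{Kat84, BK85}.
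\item[(R5)] Unirational curves and surfaces are rational.
\end{enumerate}
After a twist by a power of $\det V$, the spaces of cubic and of sextic forms are representations of $G$. So (R2) applies to equivariant bundles of such forms.

\begin{de}
A $G$-variety $Y$ is called split if it is equivariantly birational to $G\times Z$, with $G$ acting trivially on $Z$.
\end{de}

\begin{lem}
\label{lemma: split}
Let $G$ act generically freely on an irreducible variety $Y$.
\begin{enumerate}
\item If a general point of $Y$ determines equivariantly a set of $n$ points or of $n$ lines, with $n$ prime to $3$, then $Y$ is split.
\item Let $Y$ be split, and let $X\dashrightarrow Y$ be a dominant equivariant map whose generic fibre is rational over $\CC(Y)$ of dimension $m$. Then $X/G\sim Y/G\times\PP^m$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the generic $G$-torsor over $Y/G$ defines a central simple algebra of degree $3$. Its Severi--Brauer surface, or the dual one, has a zero-cycle of degree $n$. So the algebra and the torsor are trivial.

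In (2), write $Y\sim G\times Z$ and choose a birational map $X\dashrightarrow Y\times\PP^m$ over $Y$, not necessarily equivariant. For general $g\in G$ it restricts to a birational map over $\{g\}\times Z$. The part of $X$ lying over $\{g\}\times Z$ is birational to $X/G$.
\end{proof}

\begin{lem}
\label{lemma: five}
Let $Y$ be a product of five planes, each equal to $\PP^2$ or $\check{\PP}^2$, divided by a group permuting factors of the same kind. Then $Y$ is split and $Y/G$ is rational.
\end{lem}
\begin{proof}
We check that a general configuration has no symmetry. By duality we may assume that it has at least three points. Five general points lie on a conic, and five general points of $\PP^1$ have no symmetry. The stabilizer of four general points is $S_4$, and it acts freely on the orbit of a general line. The stabilizer of three points is $\mathbb{T}\rtimes S_3$, where $\mathbb{T}$ is a maximal torus. Two general lines differ by a general element $r\in\mathbb{T}$. If a symmetry has image $\sigma\in S_3$, then $\sigma(r)=r$ when it fixes both lines and $\sigma(r)=r^{-1}$ when it exchanges them. For general $r$ only the first case with $\sigma=1$ occurs, and then the symmetry is trivial.

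So the action is generically free. The number of points and the number of lines are not both divisible by $3$, hence $Y$ is split. Finally $Y/G$ is a unirational surface.
\end{proof}

\begin{lem}
\label{lemma: finite}
Let $H$ be isomorphic to a subgroup of $S_4$. Let $W_1,\dots,W_r$ be representations of $H$ such that $H$ acts faithfully on $\PP(W_1)$. Then $(\prod_i\PP(W_i))/H$ is rational.
\end{lem}
\begin{proof}
By (R2) we may assume $r=1$. If $H$ is abelian, we apply (R3). Otherwise it is enough, by (R2) and (R5), to find a summand $U\subset W_1$ of dimension at most $3$ such that $H$ is faithful on $\PP(U)$. For $S_3$ we take an irreducible summand of dimension $2$. For the dihedral group $D_8$ of order $8$, the centre does not act by scalars, so we can take the sum of an irreducible summand of dimension $2$ and a character. For $A_4$ and $S_4$, the Klein subgroup acts nontrivially, so we can take an irreducible summand of dimension $3$.
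\end{proof}

\section{Rationality of the Moduli Spaces}
\label{section: main}

\subsection{Configurations of points and lines}
\label{subsection: configurations}
A curve of degree $d\ge3$ with one node has, in suitable coordinates, an equation
\begin{equation}
\label{equation: nodal triangle}
a\,xy\,z^{d-2}+(bx^3+cy^3)z^{d-3}+(\text{terms of lower degree in }z).
\end{equation}
Indeed, let $x=0$ and $y=0$ be the tangents at the node. Then a unique substitution $z\mapsto z+\lambda x+\mu y$ removes the monomials $x^2yz^{d-3}$ and $xy^2z^{d-3}$. We call $z=0$ the axis of the curve. Prescribing the nodal tangents and the axis imposes linear conditions on the equation.

\begin{prop}
\label{proposition: five}
The space $\F_T$ is rational for the $12$ types in table \ref{table: five}.
\end{prop}

\begin{table}[ht]
\caption{Types with a configuration of five points and lines}
\label{table: five}
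\centering
\begin{tabular}{ll}
\hline\hline
Type & Configuration\\
\hline
$(6_5)$, $(1,5_5)$ & the five nodes of the singular component\\
$(1,5_4)$ & the line and the four nodes of the quintic\\
$(1,1,4_3)$ & the two lines and the three nodes of the quartic\\
$(1,5_2)$ & the line and the four nodal tangents of the quintic\\
$(1,1,1,3_1)$ & the three lines and the two nodal tangents of the cubic\\
$(1,1,4_1)$ & the two lines, the nodal tangents and the axis of the quartic\\
\hline
$(1,1,4_2)$ & the common point of the lines, the nodal tangents of the quartic\\
$(1,1,2,2)$ & the common point of the lines, the common points of the conics\\
$(1,5)$, $(1,2,3)$ & the tangents to the residual quintic at its five points on the line\\
$(3_1,3_1)$ & the four nodal tangents and the common point of the two axes\\
\hline
\end{tabular}
\end{table}

\begin{proof}
We keep the natural grouping of the five objects: for instance, nodal tangents are grouped in pairs. This gives a dominant equivariant map from $\Sigma_T$ to a variety $Y$ as in lemma \ref{lemma: five}. By lemma \ref{lemma: split}, it suffices to see that the generic fibre is rational over $\CC(Y)$.

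In the first six rows the fibre is a product of linear systems. For $(1,1,4_2)$ and $(1,1,2,2)$ it is a product of projective spaces, because unordered pairs of members of a pencil form a projective plane.

For $(1,5)$ and $(1,2,3)$, we first choose the line $L$ freely. A curve of degree $d$ tangent to $\ell_1,\dots,\ell_d$ at their points on $L$ is then any member of the linear system spanned by $\ell_1\cdots\ell_d$ and $L^2\Sym^{d-2}V^*$.

For $(3_1,3_1)$, the two pairs of tangents are separated over a quadratic extension of $\CC(Y)$. Over this extension, one cubic is given by an axis through the marked point and a point $[a:b:c]$ as in \eqref{equation: nodal triangle}. These choices form a projective bundle over $\PP^1$. The generic fibre is its Weil restriction, which is rational.
\end{proof}

\begin{prop}
\label{proposition: finite}
The space $\F_T$ is rational for the $12$ types
\begin{gather*}
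(6_4),\ (1,1,1,1,2),\ (6_2),\ (2,4_2),\ (1,5_3),\ (2,4_3),\\
(6_1),\ (1,5_1),\ (2,4_1),\ (3,3_1),\ (1,2,3_1),\ (1,1,4).
\end{gather*}
\end{prop}
\begin{proof}
In each case we give a normal form which is unique up to a finite group $H$.

For $(6_4)$ we fix the four nodes, and for $(1,1,1,1,2)$ the four lines. Then $H=S_4$. For $(6_2)$ and $(2,4_2)$ we fix the two pairs of nodal tangents of the singular component, and $H=D_8$. For $(1,5_3)$ we fix the line and the three nodes of the quintic, and $H=S_3$.

For $(2,4_3)$ we put the nodes of the quartic at the coordinate points. A unique element of the torus makes the coefficients of $xy$, $yz$ and $zx$ in the conic equal. Then $H=S_3$.

For the five types with a component $d_1$, we bring this component to the form \eqref{equation: nodal triangle} with $a=b=c$. Then $H\cong S_3$ is generated by $x\leftrightarrow y$ and $\diag(\omega,\omega^2,1)$, where $\omega$ is a primitive cube root of unity.

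For $(1,1,4)$ we take the lines to be $x=0$ and $y=0$. A unique substitution $z\mapsto z+\lambda x+\mu y$ removes $xz^3$ and $yz^3$ from the quartic. A unique element of the torus then makes the coefficients of $x^3z$ and $x^2z^2$ equal, and also those of $y^3z$ and $y^2z^2$. Then $H=\ZZ/2$.

In all cases $H$ lifts to $\GL(V)$, and the curves in normal form are dense in a product of $H$-invariant linear systems. One of these systems defines a birational map of the plane onto its image. For $(6_4)$ it is the bi-anticanonical system of the quintic del Pezzo surface, and for $(2,4_3)$ it is the Cremona transform of the system of conics. For $(1,1,4)$ it contains $xy\,\Sym^2V^*$, for $(1,5_3)$ it contains $xyz\,\Sym^2V^*$, for $(6_1)$ it contains $x^4\,\Sym^2V^*$, and for $(6_2)$ it contains $\ell^3\,\Sym^3V^*$, where $\ell$ joins the nodes. In the other cases it is a complete linear system. So $H$ acts faithfully on this factor, and we conclude by (R1) and lemma \ref{lemma: finite}.
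\end{proof}

\subsection{Reduction to subgroups of positive dimension}
\label{subsection: subgroups}
We will use the familiar fact that $G$ acts generically freely on $(\PP^2)^{(n)}$ for $n\ge5$.

\begin{prop}
\label{proposition: borel}
The space $\F_T$ is rational for $T=(6_7)$, $(6_8)$ and $(1,5_6)$.
\end{prop}
\begin{proof}
Let $B\subset G$ be a Borel subgroup, acting on the affine plane by
\[
(x,y)\mapsto(ax+b,\ cy+dx+e).
\]
A general set of $n\ge2$ points $(x_i,y_i)$ corresponds to the monic polynomial $\prod(x-x_i)$ together with the polynomial $q$ of degree less than $n$ such that $q(x_i)=y_i$. The group $B$ acts on the coefficients of these polynomials by affine transformations. After adding a homogenizing coordinate, the Lie--Kolchin theorem and (R3) show that $(\PP^2)^{(n)}/B$ is rational.

For $n=7,8$ the variety $Y=(\PP^2)^{(n)}$ is split. By lemma \ref{lemma: split},
\[
\F_{(6_n)}\sim Y/G\times\PP^{27-3n},\qquad Y/G\times\PP^3\sim(Y\times G/B)/G\sim Y/B.
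\]
Since $27-3n\ge3$, the space $\F_{(6_n)}$ is rational.

For $(1,5_6)$ we use the split variety $Y=(\PP^2)^{(6)}\times\check{\PP}^2$. Then $\F_T\sim Y/G\times\PP^2$. Adding a point on the line gives $Y/G\times\PP^1\sim(\PP^2)^{(6)}/B$, which is rational.
\end{proof}

\begin{prop}
\label{proposition: triangle}
The space $\F_T$ is rational for $T=(6_3)$, $(1,1,1,3)$ and $(2,2,2)$.
\end{prop}
\begin{proof}
A general cubic is determined by its net of polar conics \cite[Chapter 3]{Dol12}. So the map sending a cubic and three unordered points to the three polar conics is generically injective. Its source and target both have dimension $15$, hence it is birational. This gives $\F_{(2,2,2)}\sim\F_{(1,1,1,3)}$.

For the other two types, (R1) gives $\F_T\sim\PP(W)/N$ with $N=\mathbb{T}\rtimes S_3$. Here $W$ is the space of cubics, or the space of sextics singular at the coordinate points. Let $U\subset W$ be spanned by the six monomials $(x_1x_2x_3)^ex_i/x_j$ with $i\ne j$, where $e=1$ or $e=2$ respectively. Let $a_{ij}$ be the coordinates on $U$. The torus acts generically freely on $\PP(U)$. The invariant monomials are generated by
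\[
p_k=a_{ij}a_{ji}\quad(\{i,j,k\}=\{1,2,3\}),\qquad u=a_{12}a_{23}a_{31},\qquad u'=a_{21}a_{32}a_{13},
\]
subject to $uu'=p_1p_2p_3$. So $\PP(U)/\mathbb{T}\sim\PP^2\times\PP^1$ with coordinates $([p_1:p_2:p_3],[u:u'])$. The group $S_3$ acts linearly on both factors, and faithfully on the first. Thus $N$ acts generically freely on $\PP(U)$, and $\PP(U)/N$ is rational by lemma \ref{lemma: finite}. We conclude by (R2).
\end{proof}

\begin{prop}
\label{proposition: binary}
The space $\F_T$ is rational for $T=(2,4)$ and $(6_{10})$.
\end{prop}
\begin{proof}
For $(2,4)$ we fix the conic and apply (R1) and (R4).

A curve of type $(6_{10})$ is rational, so it is the image of $\PP^1$ under a net of binary sextics. Hence $\F_T\sim\Gr(3,W)/\PGL_2$ with $W=\Sym^6\CC^2$. The principal embedding $\PGL_2\subset G_2$ identifies $W$ with the imaginary octonions. So $W$ carries an invariant quadratic form and an invariant cross product. For a non-isotropic vector $u$, the form $\langle u,w\times w'\rangle$ is symplectic on $u^\perp$. Let $Z$ be the variety of pairs $([u],P)$, where $u$ is non-isotropic and $P\subset u^\perp$ is Lagrangian. It is irreducible of dimension $12=\dim\Gr(3,W)$.

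For given $P$, the condition on $u$ is that it be orthogonal to $P+P\times P$. If $P$ is spanned by standard generators $i,j,l$ of the octonions, then $P+P\times P$ has dimension $6$, and its orthogonal complement is spanned by the non-isotropic vector $(ij)l$. So a general $P$ determines exactly one $[u]$, and $Z\to\Gr(3,W)$ is birational.

The group $\PGL_2$ acts generically freely on $\PP(W)$. By (R2), the bundle $u^\perp$ descends to the generic point of $\PP(W)/\PGL_2$, together with its symplectic form with values in $\calO(1)$. A Lagrangian Grassmannian is rational over any field. Therefore $\F_T\sim\PP(W)/\PGL_2\times\PP^6$, which is rational by (R4).
\end{proof}

\subsection{Nine points on a cubic}
\label{subsection: nine}
For $r=1,2$ let $Y_r$ be the variety of triples $(E,\eta,Z)$, where $E$ is a smooth plane cubic, $\eta\in\mathrm{Pic}^0(E)$ has order exactly $r$, and $Z\in|\calO_E(3)\otimes\eta|$.

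\begin{lem}
\label{lemma: hesse}
The group $G$ acts generically freely on $Y_r$, and $Y_r/G\times\PP^1$ is rational.
\end{lem}
\begin{proof}
We use the Hesse pencil, see \cite[Chapter 3]{Dol12}. Its stabilizer is the Hessian group $H$ of order $216$. The kernel of the action on the pencil is $K=A\rtimes\ZZ/2$, where $A\cong(\ZZ/3)^2$ acts on each smooth member by translations. The pairs $(E,\eta)$ with $E$ in the pencil form a rational curve: for $r=2$ it is the pencil itself, covering the pencil by the Hessian map. Let $L$ be the function field of this curve. The kernel of the action of $H$ on $L$ is $K$. By (R1), we must compute the quotient by $H$ of the projective space $|\calO_E(3)\otimes\eta|$ over $L$.

Let $Z_0$ be the translate by $\eta$ of the set of nine flexes. It lies in $|\calO_E(3)\otimes\eta|$, since $\eta^9=\eta$. So the linear system is $\PP H^0(E,\calO(Z_0))$, and $H$ acts semilinearly on this space of rational functions. The group $A$ permutes the nine poles simply transitively. Taking residues shows that the space is the sum of the constants and of one line for each nontrivial character $\chi\in\widehat{A}$. We obtain eight affine coordinates $x_\chi$. Each is an eigenvector of $A$ with character $\chi$, and $H$ permutes them up to factors in $L^*$. In particular the action of $H$ is faithful, and
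\[
\CC(Y_r/G\times\PP^1)=L(x_\chi,\tau)^H,
\]
where $\tau$ is a variable fixed by $H$.

The affine plane $\widehat{A}$ over $\ZZ/3$ has eight lines $\ell$ not passing through the origin. Put
\[
m_\ell=\prod_{\chi\in\ell}x_\chi,\qquad m=\prod_{\chi\neq0}x_\chi.
\]
These monomials are $A$-invariant, and $\prod_\ell m_\ell=m^3$. Let $M$ be the $8\times8$ matrix of exponents of the $m_\ell$. The entries of $MM^t$ are $3$ on the diagonal, $0$ for two distinct parallel lines, and $1$ otherwise. Its eigenvalues are $9,1,1,1,3,3,3,3$. So the $m_\ell$ generate a subgroup of index $27$ in the group of Laurent monomials. This subgroup contains $m^3$ but not $m$, whose degree is $8$. Hence the $m_\ell$ and $m$ generate a subgroup of index $9$, which must be the group of all $A$-invariant Laurent monomials.

Now put $y_\ell=m_\ell\tau$ and $y_0=m\tau^3$. Then $\tau=y_0^3/\prod_\ell y_\ell$, and therefore
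\[
L(x_\chi,\tau)^A=L(y_\ell,y_0).
\]
The group $H/A$ permutes these nine variables up to factors in $L^*$. So it acts semilinearly on the $L$-vector space $U$ with coordinates $y_\ell,y_0$.

Let $U=U_+\oplus U_-$ be the decomposition under the central involution $K/A$. The quotient of $U$ by this involution is birational to the vector bundle $U_+\oplus\calO(-2)$ over $\PP(U_-)$. The remaining group $H/K$ is the Galois group of $L$ over $k=L^H$, and $k\cong\CC(t)$ by L\"uroth's theorem. By Galois descent we obtain a vector bundle over a Severi--Brauer variety over $k$. This variety is a projective space by Tsen's theorem. The lemma follows.
\end{proof}

\begin{prop}
\label{proposition: nine}
The space $\F_T$ is rational for $T=(6_9)$ and $(3,3)$.
\end{prop}
\begin{proof}
For general $(E,\eta,Z)\in Y_2$, the sextics singular along $Z$ form a Halphen pencil of index $2$. Its general member is irreducible with nine nodes, and $E$ is the only cubic through $Z$. These curves form a family of dimension $9+8+1=18=\dim\Sigma_{(6_9)}$. So $\Sigma_{(6_9)}$ is birational to the projectivization of a bundle of sextic forms of rank $2$ over $Y_2$. By (R2), $\F_{(6_9)}\sim Y_2/G\times\PP^1$.

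Let $P=\Gr(2,\Sym^3V^*)$, with tautological bundle $\mathcal{S}$. We claim that $G$ acts generically freely on $P$. The stabilizer of a general pencil permutes its base points, so it is finite. An element $g\ne1$ of finite order has eigenspaces of dimension at most $6$ in $\Sym^3V^*$, so its fixed locus in $P$ has dimension at most $8$. Its conjugacy class has dimension at most $6$, and there are countably many such classes. Since $8+6<16=\dim P$, the claim follows. Now $\Sigma_{(3,3)}\sim\PP(\Sym^2\mathcal{S})$ and $Y_1\sim\PP(\mathcal{S})$. By (R2),
\[
\F_{(3,3)}\sim P/G\times\PP^2\sim Y_1/G\times\PP^1.
\]
In both cases we conclude by lemma \ref{lemma: hesse}.
\end{proof}

\subsection{Six lines}
\label{subsection: six}
We recall Coble's description of six ordered points in the plane, see \cite[Chapter I]{DO88} and \cite{HMSV08}. Their GIT quotient is
\[
\Big\{(t_1,\dots,t_6,\Upsilon)\in\PP(1^6,2)\ \Big|\ \sum t_i=0,\ \Upsilon^2=I\Big\},\qquad
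I=\Big(\sum t_i^2\Big)^2-4\sum t_i^4.
\]
Here $\Upsilon$ is a multiple of the determinant which vanishes when the points lie on a conic. The group $S_6$ permutes the $t_i$ through an outer automorphism and multiplies $\Upsilon$ by the sign character. Put $f=\prod(t-t_i)$ and $w=\Upsilon\prod_{i<j}(t_i-t_j)$. Then
\begin{equation}
\label{equation: coble}
(\PP^2)^{(6)}/G\sim X/\CC^*,\qquad X=\{(f,w)\mid w^2=I(f)\,\disc(f)\}.
\end{equation}
In this formula $f$ runs over the monic sextic polynomials whose roots have sum zero. An element $\lambda\in\CC^*$ multiplies the roots by $\lambda$ and $w$ by $\lambda^{17}$.

We introduce new coordinates on the space of polynomials. Let $y,p\in\CC^3$, with $y_1^2,y_2^2,y_3^2$ distinct and nonzero. Put $y_{-k}=-y_k$ and $p_{-k}=p_k$. Define a matrix $A=A(y,p)$, with rows and columns indexed by $1,-1,2,-2,3,-3$, by
\[
A_{aa}=p_a,\qquad A_{ab}=\frac{1}{y_a-y_b}\quad(a\ne b).
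\]
Let $W=(\ZZ/2)^3\rtimes S_3$ act on $y$ by signed permutations, and on $p$ through $S_3$.

\begin{lem}
\label{lemma: duality}
The map $(y,p)\mapsto f=\det(t-A)$ induces a birational map from $\CC^6/W$ to the space of monic sextic polynomials. Moreover, let $v=(1,\dots,1)^t$ and $D=\det(v,Av,\dots,A^5v)$. Then $D^2=-\disc(f)$, and $D/(y_1y_2y_3)$ is $W$-invariant.
\end{lem}
\begin{proof}
Consider triples $(A,B,v)$ on a $6$-dimensional space with a nondegenerate symmetric form, where $A$ is self-adjoint, $B$ is skew-adjoint, $v$ is a vector, and
\begin{equation}
\label{equation: commutator}
(AB-BA)u=u-\langle v,u\rangle v\quad\text{for all }u.
\end{equation}

Suppose that $A$ has distinct eigenvalues $t_i$, and choose an orthonormal eigenbasis. The diagonal entries of \eqref{equation: commutator} give $v_i^2=1$, so we may assume $v_i=1$. The other entries give $B_{ij}=-1/(t_i-t_j)$, and $B_{ii}=0$ since $B$ is skew. So the triple is determined up to isomorphism by the characteristic polynomial of $A$.

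Suppose instead that $B$ has distinct eigenvalues $y_a$, where $y_{-a}=-y_a$, with eigenvectors $e_a$. Then $\langle e_a,e_b\rangle=0$ unless $b=-a$. The diagonal entries of \eqref{equation: commutator} give $v_a\langle v,e_a\rangle=1$. So there is a unique scaling for which $v=\sum e_a$, and then $\langle e_a,e_{-a}\rangle=1$. The other entries and the self-adjointness of $A$ say exactly that $A=A(y,p)$ for some $p$. So these triples correspond bijectively to the $W$-orbits of pairs $(y,p)$.

When the differences of the $p_k$ tend to infinity, the eigenvalues of $A(y,p)$ are
\[
p_k\pm\frac{\sqrt{-1}}{2y_k}+o(1).
\]
So they are distinct for general $(y,p)$. By the two descriptions above, the map in the lemma is generically injective. Both sides have dimension $6$, hence it is birational.

The Gram matrix of $v,Av,\dots,A^5v$ is $(\sum_kt_k^{i+j})_{0\le i,j\le5}$, and its determinant is $\disc(f)$. The Gram matrix of the basis $e_a$ has determinant $-1$. Thus $D^2=-\disc(f)$. Changing the sign of $y_k$ exchanges $e_k$ and $e_{-k}$, so it changes the sign of $D$. A permutation of $\{1,2,3\}$ induces an even permutation of the basis, so it fixes $D$.
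\end{proof}

\begin{prop}
\label{proposition: six}
The space $\F_T$ is rational for $T=(1,1,1,1,1,1)$ and $(6_6)$.
\end{prop}
\begin{proof}
Adding a constant to all $p_k$ adds it to all roots of $f$. So lemma \ref{lemma: duality} remains valid under the conditions $\sum p_k=0$ and $\sum t_i=0$, which we now impose. The action of $\CC^*$ becomes $(y,p)\mapsto(\lambda^{-1}y,\lambda p)$. Put $z_k=y_k^2$.

The function $I=(\tr A^2)^2-4\,\tr A^4$ is a polynomial of degree at most $4$ in $p$, with coefficients in $\CC(z)$. It has weight $4$, so taking $\lambda=-1$ shows that it is even in $p$. Its part of degree $4$ is
\[
4\Big(\sum p_k^2\Big)^2-8\sum p_k^4,
\]
which vanishes because $p_1+p_2+p_3=0$. Therefore $I$ is the sum of a quadratic form in $p$ and a function of $z$ alone. This function is not zero. Indeed, if $p=0$ and $y_1\to0$, then two eigenvalues of $A$ are asymptotic to $\pm\sqrt{-1}/(2y_1)$ and the others are $o(1/y_1)$, so $y_1^4I\to-1/4$.

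We replace $w$ by
\[
\sigma=\frac{w\,y_1y_2y_3}{D\,(z_1+z_2+z_3)}.
\]
By lemma \ref{lemma: duality}, the factor $\sigma/w$ is a rational function of $f$. The weight of $\sigma$ is $17-3-15+2=1$. The equation of $X$ becomes $\sigma^2=-I\,z_1z_2z_3/(z_1+z_2+z_3)^2$. It has the form
\begin{equation}
\label{equation: quadric}
\sigma^2+Q_z(p)+C(z)=0.
\end{equation}
Here $Q_z$ is a quadratic form whose coefficients are homogeneous of degree $0$ in $z$, and $C\ne0$ is homogeneous of degree $-1$. So $X/\CC^*$ is birational to the quotient of the hypersurface \eqref{equation: quadric} by $S_3\times\CC^*$, where $\CC^*$ has weight $-2$ on $z$ and weight $1$ on $(p,\sigma)$.

Map this hypersurface to $\PP^2\times\PP^2$ by $(z,p,\sigma)\mapsto([z],[p:\sigma])$. The fibre over a general point consists of the points $(\mu z,\nu p,\nu\sigma)$ with
\[
\mu\nu^2=-\frac{C(z)}{\sigma^2+Q_z(p)}.
\]
This is a single $\CC^*$-orbit. By \eqref{equation: coble} we obtain
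\[
(\PP^2)^{(6)}/G\sim(\PP^2\times\PP^2)/S_3.
\]
The action of $S_3$ is linear on both factors and faithful on the first. The quotient is rational by lemma \ref{lemma: finite}. By duality this settles the case of six lines. Finally, (R2) gives $\F_{(6_6)}\sim(\PP^2)^{(6)}/G\times\PP^9$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem: main}]
Propositions \ref{proposition: five}, \ref{proposition: finite}, \ref{proposition: borel}, \ref{proposition: triangle}, \ref{proposition: binary}, \ref{proposition: nine} and \ref{proposition: six} treat $12+12+3+3+2+2+2=36$ distinct types, which is the whole list. By \cite[Theorem 1.1]{YZ18}, the period map $\F_T\to\Gamma_T\bs\DD_T$ is an open embedding. This gives the second formulation.
\end{proof}

\section{Moduli of Smooth Sextic Curves}
\label{section: smooth}

Fix coordinates $x_1,x_2,x_3$, and let $\langle F,F'\rangle=F(\partial)F'$ be the apolarity pairing on sextic forms. Let $\mathcal{D}$ be the space of operators $\sum c_{ij}^{kl}x_ix_j\partial_k\partial_l$, where $c\in\Sym^2V^*\otimes\Sym^2V$ has vanishing contraction. It is a representation of $G$ of dimension $36-9=27$, and it is closed under taking adjoints. Hence the relation
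\begin{equation}
\label{equation: relation}
\langle F,\delta F'\rangle=0\quad\text{for all }\delta\in\mathcal{D}
\end{equation}
is symmetric in $F$ and $F'$. For given $F$ it consists of $27$ linear equations in the $28$ coefficients of $F'$, so it has a nonzero solution. Let $\mathcal{U}\subset\PP\Sym^6V^*$ be the open set where the solution is unique up to a scalar, and denote this solution by $\tau(F)$.

\begin{prop}
\label{proposition: cremona}
The set $\mathcal{U}$ is nonempty, and $\tau$ is a birational involution of $\PP\Sym^6V^*$.
\end{prop}
\begin{proof}
Let $A\cong(\ZZ/3)^2$ be generated by $\diag(1,\omega,\omega^2)$ and the cyclic permutation of the coordinates. Below $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. The $A$-invariant sextics form a space $\Pi\cong\PP^3$, with elements
\[
F=a\sum x_i^6+b\sum x_i^4x_jx_k+c\sum x_j^3x_k^3+d\,x_1^2x_2^2x_3^2.
\]
For $F\in\Pi$, the solution space of \eqref{equation: relation} is a sum of eigenspaces of $A$. We test it against the following elements of $\mathcal{D}$:
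\[
x_i^2\partial_j\partial_k,\qquad x_jx_k\partial_i^2,\qquad x_j^2\partial_j^2+x_k^2\partial_k^2-4x_jx_k\partial_j\partial_k.
\]

The forms $F'=\sum\omega^i(\alpha x_i^6+\beta x_i^4x_jx_k+\gamma x_j^3x_k^3)$ make up the eigenspace of one nontrivial character. On it, the three operators give
\[
(10a-2c)\beta+d\gamma=0,\qquad 15b\alpha+2d\beta-3b\gamma=0,\qquad 20a\alpha+c\gamma=0.
\]
The determinant is $-30b(5a-c)(4a+c)-40ad^2$, which is not identically zero. The Hessian group preserves $\Pi$ and permutes the nontrivial characters transitively. So for general $F\in\Pi$ every solution $F'$ is invariant.

For an invariant $F'$ with coordinates $(\alpha,\beta,\gamma,\varepsilon)$, the three operators give
\begin{equation}
\label{equation: invariant block}
\begin{aligned}
(30a+12c)\beta+3d\gamma+4b\varepsilon&=0,\\
30b\alpha+4d\beta+12b\gamma+3c\varepsilon&=0,\\
900a\alpha-6b\beta-9c\gamma-2d\varepsilon&=0.
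\end{aligned}
\end{equation}
This system is symmetric in $F$ and $F'$. It is satisfied by the pair $(0,1,1,0)$ and $(17,30,-20,-90)$, and it has rank $3$ when either of these points is taken as $F$. So it defines a birational involution $\tau_\Pi$ of $\Pi$. It follows that a general $F\in\Pi$ lies in $\mathcal{U}$, and that $\tau(F)=\tau_\Pi(F)$ lies in $\mathcal{U}$ as well. Hence $\tau\circ\tau$ is defined on a dense open set. It is the identity by the symmetry of \eqref{equation: relation}.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem: involution}]
Since $\mathcal{D}$ is $G$-invariant, we have $\tau(gF)=(g^t)^{-1}\tau(F)$ for $g\in G$. So $\tau$ descends to a birational involution of $\calM$. Suppose that it is the identity. Let $q$ be the map from the semistable sextics to their GIT quotient. Then $q(\tau(F))=q(F)$ whenever $F\in\mathcal{U}$ and both curves are semistable.

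The space $\Pi$ contains the Fermat sextic, so its general member is smooth. Hence $q\circ\tau_\Pi=q$ on a dense subset of $\Pi$, and therefore wherever both sides are defined. Take $F_0=\sum x_j^3x_k^3$. Its only singularities are three ordinary triple points, so it is stable \cite{Sha80}. At $F_0$ the system \eqref{equation: invariant block} reads $\beta=\varepsilon=\gamma=0$. Thus $\tau_\Pi$ is defined at $F_0$ and sends it to the Fermat sextic. The discriminant vanishes on the first curve and not on the second, so their images under $q$ are different. This is a contradiction.
\end{proof}

\begin{thebibliography}{HMSV08}

\bibitem[AC81]{AC81}
E.~Arbarello and M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. \textbf{256} (1981), 341--362.

\bibitem[BBK09]{BBK09}
C.~B\"ohning, H.-C. Graf von Bothmer, and J.~Kr\"oker, \emph{Rationality of moduli spaces of plane curves of small degree}, Experiment. Math. \textbf{18} (2009), 499--508.

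\bibitem[BK85]{BK85}
F.~A. Bogomolov and P.~I. Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. \textbf{126} (1985), 584--589.

\bibitem[BV10]{BV10}
I.~Bauer and A.~Verra, \emph{The rationality of the moduli space of genus-4 curves endowed with an order-3 subgroup of their Jacobian}, Michigan Math. J. \textbf{59} (2010), 483--504.

\bibitem[DK13]{DK13}
I.~Dolgachev and S.~Kond\=o, \emph{The rationality of the moduli spaces of Coble surfaces and of nodal Enriques surfaces}, Izv. Math. \textbf{77} (2013), 509--524.

\bibitem[DO88]{DO88}
I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem[Dol87]{Dol87}
I.~Dolgachev, \emph{Rationality of fields of invariants}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math., vol.~46, Part 2, Amer. Math. Soc., 1987, pp.~3--16.

\bibitem[Dol12]{Dol12}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

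\bibitem[Har86]{Har86}
J.~Harris, \emph{On the Severi problem}, Invent. Math. \textbf{84} (1986), 445--461.

\bibitem[HMSV08]{HMSV08}
B.~Howard, J.~Millson, A.~Snowden, and R.~Vakil, \emph{A description of the outer automorphism of $S_6$, and the invariants of six points in projective space}, J. Combin. Theory Ser. A \textbf{115} (2008), 1296--1303.

\bibitem[Kat84]{Kat84}
P.~I. Katsylo, \emph{Rationality of the field of invariants of reducible representations of the group $\SL_2$}, Moscow Univ. Math. Bull. \textbf{39} (1984), no.~5, 80--83.

\bibitem[KKS78]{KKS78}
D.~Kazhdan, B.~Kostant, and S.~Sternberg, \emph{Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. \textbf{31} (1978), 481--507.

\bibitem[Loo03]{Loo03}
E.~Looijenga, \emph{Compactifications defined by arrangements. II. Locally symmetric varieties of type IV}, Duke Math. J. \textbf{119} (2003), 527--588.

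\bibitem[Ma15]{Ma15}
S.~Ma, \emph{Rationality of the moduli spaces of 2-elementary $K3$ surfaces}, J. Algebraic Geom. \textbf{24} (2015), 81--158.

\bibitem[Miy71]{Miy71}
T.~Miyata, \emph{Invariants of certain groups. I}, Nagoya Math. J. \textbf{41} (1971), 69--73.

\bibitem[MSY92]{MSY92}
K.~Matsumoto, T.~Sasaki, and M.~Yoshida, \emph{The monodromy of the period map of a 4-parameter family of $K3$ surfaces and the hypergeometric function of type $(3,6)$}, Internat. J. Math. \textbf{3} (1992), 1--164.

\bibitem[Sha80]{Sha80}
J.~Shah, \emph{A complete moduli space for $K3$ surfaces of degree $2$}, Ann. of Math. (2) \textbf{112} (1980), 485--510.

\bibitem[STZ26]{STZ26}
F.~Scavia, Y.~Tschinkel, and Z.~Zhang, \emph{Noether's problem for alternating groups}, arXiv:2612.15264.

\bibitem[Wil98]{Wil98}
G.~Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.

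\bibitem[YZ18]{YZ18}
C.~Yu and Z.~Zheng, \emph{Moduli of nodal sextic curves via periods of $K3$ surfaces}, arXiv preprint, 2018.

\bibitem[YZZ25]{YZZ25}
C.~Yu, Z.~Zheng, and Y.~Zhong, \emph{Moduli spaces of sextic curves with simple singularities and their compactifications}, arXiv:2505.16727.

\end{thebibliography}
\end{document}
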